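# A power-law singularity in last-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the vertices of $\mathbb Z^d\times\mathbb Z_+$ be open with probability $p$, independently of each other. Write $N_n(\alpha)$ for the number of oriented paths of length $n$ from the origin with at least $\alpha n$ open vertices. Let $\lambda(\alpha)=\lim_n [N_n(\alpha)]^{1/n}$, and let $M$ be the largest attainable density of open vertices. We prove that, in every dimension and for every subcritical $p$,
$$\lambda(\alpha)-\lambda(M-)\ge (M-\alpha)^{7/8+o(1)}\quad\text{as }\alpha\uparrow M .$$
The reason is that the energy of the associated directed polymer approaches its ground state value no faster than a power of the temperature, even though all energies are integers.

## 1. Statement of the problem

How many paths are gained in last-passage percolation if one settles for slightly less than the maximal weight? We study this question in the model of Kesten and Sidoravicius [KS].

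A *step* is one of the $2d$ vectors $(\pm e_i,1)\in\mathbb Z^d\times\mathbb Z$. A *path* is a sequence of vertices whose increments are steps. For $v=(x,s)$ we call $|v|=s$ the height of $v$, and $\|v\|$ denotes the $\ell_1$-norm of $x$. The vertex of a path $\pi$ at height $s$ is $\pi_s$, and $\pi[a,b]$ is its part between heights $a$ and $b$.

The variables $X(v)$ are independent and equal to $1$ (*open*) with probability $p\in(0,1)$, and to $0$ (*closed*) otherwise. The weight $W(\pi)$ is the number of open vertices of $\pi$ other than its first one. Let $N_n(\alpha)$ count the paths of length $n$ from $\mathbf 0$ with $W(\pi)\ge\alpha n$, and let $L_n$ be the largest weight of a path of length $n$ from $\mathbf 0$. By [KS], the limits
$$M=\lim_n L_n/n,\qquad \lambda(\alpha)=\lim_n[N_n(\alpha)]^{1/n}\quad(\alpha\ne M)$$
exist and are constant a.s. We assume throughout that
$$M<1. \tag{1.1}$$
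This holds for all $p$ below the critical probability $p_c$ of oriented site percolation; see Section 1.2 of [CPV].

The polymer measure $\mu=\mu_{n,\beta}$ gives a path of length $n$ from $\mathbf 0$ the probability $e^{\beta W(\pi)}/Z_n(\beta)$. Its free energy $f(\beta)=\lim_n n^{-1}E\log Z_n(\beta)$ is convex. Comets, Popov and Vachkovskaia ([CPV], Theorem 1.1) proved that
$$\log\lambda(\alpha)=\inf_{\beta\in\mathbb R}\,[f(\beta)-\beta\alpha],\qquad p\le\alpha<M. \tag{1.2}$$

Earlier work on the right end of the graph of $\lambda$ concerns its height. In [KS] it is shown that $\lambda>1$ below $M$ when $d\ge4$. In [DKNPS] it is shown that the fully oriented lattice has exponentially many maximal paths. For $p>p_c$, see [GGM] and [FJ].

Our problem is the shape of the graph at $M$, for which there are two natural guesses. On a tree, $\lambda$ has a finite slope at $M$ (see Section 3 of [KS]). On the lattice one can make $(M-\alpha)n$ local changes in a maximal path, each at the cost of one unit. This suggests that $\lambda(\alpha)-\lambda(M-)$ is of order $(M-\alpha)|\log(M-\alpha)|$, and that $M-f'(\beta)$ is exponentially small in $\beta$. Both guesses are wrong.

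**Theorem 1.** *Let $d\ge1$, assume (1.1), and let $K>8$. Then for all large $\beta$ both one-sided derivatives of $f$ satisfy*
$$f'(\beta)\le M-\beta^{-K}. \tag{1.3}$$
*For all $\alpha<M$ close enough to $M$,*
$$\lambda(\alpha)-\lambda(M-)\ \ge\ \log\frac{\lambda(\alpha)}{\lambda(M-)}\ \ge\ (M-\alpha)^{1-1/K}. \tag{1.4}$$

Local changes alone would also suggest that the polymer freezes onto the maximal paths once $\beta$ is of order $\log n$. In fact a power of $n$ is needed.

**Corollary.** *If $0<\kappa<1/16$ and $\beta=n^\kappa$, then $\mu_{n,\beta}\{W=L_n\}\to0$ a.s.*

The mechanism was proposed by Thomas, Huse and Middleton [THM] for the two-dimensional $\pm J$ spin glass, on the basis of scaling arguments and numerics; see also [JLMM]. In our setting, two distinct routes of length $\beta^2$ should have entropies which differ by about $\beta$, and this pays for one unit of weight. We know of no earlier proof of this effect for polymers.

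If $\chi$ is the fluctuation exponent, the same heuristic predicts the exponent $(1+2\chi)/(2+2\chi)$ in (1.4), which is $5/8$ for $d=1$. So we do not expect $7/8$ to be sharp. We prove no matching upper bound, and we do not treat the case $M=1$.

The proof is by contradiction. If (1.3) fails, then long pieces of the polymer are geodesics. Sections 2 and 3 show that the polymer nevertheless has, fairly often, a nearly disjoint rival of comparable weight. Section 4 constructs patterns which change the number of geodesics without changing passage times. Section 5 uses these patterns to show that rivals are rarer than Section 3 allows.

## 2. Properties of the polymer path

A *displacement* is a finite sum of steps. Equivalently, it is an integer vector $z$ for which $|z|-\|z\|$ is even and nonnegative. Let $L(v,w)$ be the largest weight of a path from $v$ to $w$, and put $L(z)=L(\mathbf 0,z)$. The *deficit* of a path $\pi$ from $v$ to $w$ is $L(v,w)-W(\pi)$. A *geodesic* is a path with deficit $0$.

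The function $G(z)=EL(z)$ is superadditive, and $p|z|\le G(z)\le M|z|$. Changing all $X(v)$ at one height changes $L(z)$ by at most $1$. The bounded differences inequality therefore gives
$$Ee^{\theta(L(z)-G(z))}\le e^{\theta^2|z|/8},\qquad\theta\in\mathbb R. \tag{2.1}$$

A *majorant* is a linear function $h$ on $\mathbb R^{d+1}$ with $h\ge G$ on all displacements. Majorants are positive on steps, and $z\mapsto M|z|$ is one of them. The next lemma uses the convex hull method of Alexander [A].

**Lemma 2.** *If $n=|z|$ is large, there is a majorant $h$ with $h(z)\le G(z)+n^{3/4}$.*

*Proof.* Let $r=\lceil n^{2/3}\rceil$. Maximize $\sum c_yG(y)$ subject to $c_y\ge0$ and $\sum c_yy=z$, where $y$ runs over the displacements of height $r$. Some maximizer has at most $d+1$ nonzero coordinates. By linear programming duality the maximum equals $h_0(z)$ for a linear $h_0$ with $h_0\ge G$ at height $r$. Since $z-\sum\lfloor c_y\rfloor y$ is a displacement, superadditivity gives $G(z)\ge h_0(z)-(d+1)r$.

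Now let $y$ be any displacement. A path to $ry$ has at most $(2r+1)^{d|y|}$ choices for its positions at the multiples of $r$. We sum exponential moments over these choices and use (2.1) to obtain
$$rG(y)\le G(ry)\le rh_0(y)+C|y|\sqrt{r\log r}.$$
Thus $h(y)=h_0(y)+C|y|\sqrt{(\log r)/r}$ is a majorant with the required property. ∎

Next we show that $G$ is very steep at the boundary of the cone of displacements. Fix $\sigma\in\{\pm1\}^d$. Call the steps $(\sigma_ie_i,1)$ *forward* and the other steps *backward*. Every path with displacement $z=(x,n)$ has exactly $\nu(z)=(n-\sigma\cdot x)/2$ backward steps.

**Lemma 3.** *For every $H$ there is a $\delta>0$ with the following property. If $h$ is a majorant, $n=|z|$ is large, $\nu(z)\le\delta n$ and $h(z)\le G(z)+\delta n$, then $h(u')\ge H$ for every backward step $u'$.*

*Proof.* **Step 1.** We remove the backward steps. Classify the paths to $z$ by the times and types of these steps. There are at most $\binom n{\nu(z)}d^{\nu(z)}$ classes. In each class the largest weight is at most $\nu(z)$ plus a variable distributed like $L(y)$, where $y$ is $z$ minus the sum of the backward steps. Also $h(y)\le h(z)$. By (2.1), one of these $y$ satisfies
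$$\nu(y)=0,\qquad |y|\ge n/2,\qquad h(y)\le G(y)+\zeta|y|, \tag{2.2}$$
where $\zeta=\zeta(\delta)\to0$ as $\delta\to0$. Since $G(y)\le M|y|$, some forward step $u$ has $h(u)\le M+\zeta$.

**Step 2.** We insert detours. A detour consists of the step $u'$, then $r$ steps $u$, and then $u'$ again. Its displacement is $w=2u'+ru$. Choose $b=b(r)$ with $(r+1)[1-(1-p^{r+1})^b]\ge r$, and put $J=\lfloor |y|/(b(r+1))\rfloor$. We claim that
$$G(y+Jw)\ge G(y)+Jr. \tag{2.3}$$

Take a path to $y$. For $0\le j<J$, insert a detour after its first $s_j$ steps, where $s_j\in\{(jb+i)(r+1):0\le i<b\}$. This translates the original vertices into the set where $\nu$ is even. For each fixed $s=(s_j)$, the largest total weight $L^s$ of the translated vertices is distributed like $L(y)$.

Condition on $X$ on the set where $\nu$ is even, and select a maximizing path for each $s$. This determines the starting point $x_j(s)$ of the $j$th detour. The $r+1$ interior vertices of that detour lie in $\{\nu=2j+1\}$. Let $\xi(j,s_j,x)$ be the indicator that they are all open when the detour starts at $x$. Then
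$$L(y+Jw)\ge\max_s\Big[L^s+(r+1)\sum_j\xi(j,s_j,x_j(s))\Big].$$

The families $\xi(j,s_j,\cdot)$ are independent for different pairs $(j,s_j)$. As a function of one family, the maximum has the form
$$\max\{a_0,\ \max_x[a_x+(r+1)\xi(x)]\}.$$
Keep only an $x$ which maximizes $a_x$. This shows that the expectation does not increase when the whole family is replaced by a single independent Bernoulli variable of mean $p^{r+1}$. We replace all families in this way, one after another. Then we choose each $s_j$ to maximize its Bernoulli variable. The resulting $s$ is independent of the family $(L^s)$, and (2.3) follows.

**Step 3.** Combine (2.2) and (2.3) with $G\le h$ and $|y|\le2Jb(r+1)$. The result is
$$2h(u')\ge r(1-M-\zeta)-2\zeta b(r+1).$$
By (1.1), the right side exceeds $2H$ if we take first $r$ large and then $\delta$ small. ∎

We now set up the argument by contradiction. It is enough to treat $K=8+21\eta$ with $0<\eta<1/10$. Put $\varepsilon=\beta^{-K}$. Until the end of the proof of Proposition 8 we assume that $\beta$ is large, that $f$ is differentiable at $\beta$, and that
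$$f'(\beta)>M-\varepsilon. \tag{2.4}$$
Constants may depend on $d$, $p$ and $\eta$, but not on $\beta$. A quantity is *negligible* if it is $O(\beta^{-B})$ for every $B$.

Given $X$, let $\gamma$ have the law $\mu=\mu_{N,\beta}$. Let $\tau$ be independent and uniform on the integers in $[0,N-\sqrt N]$. Write $Q$ for the joint law of $(X,\gamma,\tau)$. For each $\beta$ we take $N$ so large that all errors which vanish as $N\to\infty$ are negligible. In particular, shifting $\tau$ by at most a fixed power of $\beta$ has a negligible effect on probabilities.

By convexity, $N^{-1}E_QW(\gamma)\to f'(\beta)$. So for $n$ at most a fixed power of $\beta$,
$$E_QW(\gamma[\tau,\tau+n])\ge(M-\varepsilon)n,\qquad Q\{\gamma[\tau,\tau+n]\text{ is not a geodesic}\}\le2n\varepsilon. \tag{2.5}$$
For the second bound, note that deficits are integers. The deficits of disjoint pieces of $\gamma$ add up to at most $L_N-W(\gamma)$, whose mean is at most $\varepsilon N$.

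The next lemma transfers estimates from $P$ to the environment seen from $\gamma$.

**Lemma 4.** *Let $n$ be at most a fixed power of $\beta$. Let $\mathcal A$ be an event which depends on the heights $1,\dots,n$ only and has negligible probability. Then $Q\{X(\gamma_\tau+\cdot)\in\mathcal A\}$ is negligible.*

*Proof.* Put $j=\lceil\beta^B\rceil$. Let $\Phi(v)$ count the $0\le i<j$ for which $X(v+z+\cdot)\in\mathcal A$ for some displacement $z$ of height $in$. This is a sum of independent indicators. Its mean is at most $1$ for large $\beta$, so that $Ee^{\Phi(v)}\le e^2$.

Fix $0\le a<n$, and add up $\Phi$ over the vertices of a path at the heights $a,a+jn,a+2jn,\ldots\le N$. For a fixed path the terms are independent. There are at most $(2jn+1)^d$ choices for each successive vertex. By Jensen's inequality, the expected maximum of the sum over all paths is at most
$$\Big(\frac N{jn}+1\Big)\big(2+d\log(2jn+1)\big).$$
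Summation over $a$ bounds the probability in the lemma by $C\log(jn)/j$. Since $B$ is arbitrary, the lemma follows. ∎

Given its endpoints, a piece of $\gamma$ of length $n$ has deficit above $n\log(4d)/\beta$ with probability at most $2^{-n}$. Together with (2.1) and Lemma 4, this has the following consequence for each fixed $B$. Outside an event of negligible probability, every piece $\pi$ of $\gamma[\tau,\tau+\beta^B]$ with length $n\ge\beta^{\eta/2}$ and displacement $z$ satisfies
$$G(z)-n^{3/4}-Cn/\beta\le W(\pi)\le G(z)+n^{3/4}. \tag{2.6}$$

**Lemma 5.** *There is a $\delta>0$ such that for $\beta^{\eta/2}\le n\le\beta^3$,*
$$Q\{\|\gamma_{\tau+n}-\gamma_\tau\|\ge(1-\delta)n\}\le C\varepsilon .$$

*Proof.* Let $n_i=n\lfloor\beta^{\eta/8}\rfloor^i$ and $z_i=\gamma_{\tau+n_i}-\gamma_\tau$. Fix $i_0$, independent of $\beta$, such that $n':=n_{i_0}\ge\varepsilon^{-4}$. It suffices to find $\delta_0>0$ with $Q\{\nu(z_0)\le\delta_0n\}\le C\varepsilon$ for each $\sigma$. We work on the event (2.6).

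We begin at the largest scale. Apply Lemma 3 with $H=1$ to the majorant $M|\cdot|$. It gives $\delta_{i_0}>0$ such that $\nu(z_{i_0})\le\delta_{i_0}n'$ implies $G(z_{i_0})<(M-\delta_{i_0})n'$. In that case the variable
$$V=Mn'+(n')^{3/4}-W(\gamma[\tau,\tau+n'])$$
is at least $\delta_{i_0}n'$. Now $V\ge-n'$ always, and $V\ge0$ on (2.6). By (2.5), $E_QV\le2\varepsilon n'$. Markov's inequality gives
$$Q\{\nu(z_{i_0})\le\delta_{i_0}n'\}\le C\varepsilon. \tag{2.7}$$

Next let $i<i_0$, and let $h$ be the majorant of Lemma 2 for $z_{i+1}$. Apply (2.6) to $\gamma[\tau,\tau+n_{i+1}]$ and to its parts before and after $\tau+n_i$. Since $n_{i+1}^{3/4}+n_{i+1}/\beta=o(n_i)$, we get
$$h(z_{i+1})\le G(z_i)+h(z_{i+1}-z_i)+o(n_i),$$
that is, $h(z_i)\le G(z_i)+o(n_i)$.

Let $\delta_i$ be given by Lemma 3 for $H=2/\delta_{i+1}$. If $\nu(z_i)\le\delta_in_i$, then
$$H\nu(z_{i+1})\le h(z_{i+1})\le2n_{i+1},$$
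and so $\nu(z_{i+1})\le\delta_{i+1}n_{i+1}$. Hence $\nu(z_0)\le\delta_0n$ implies the event in (2.7). ∎

## 3. Existence of rivals

We shall use the scales
$$k=\lceil\beta^{\eta/2}\rceil,\qquad R=\beta^{1+\eta},\qquad t\sim\beta^{2+4\eta},\qquad m\sim t^3\beta^{4\eta}. \tag{3.1}$$
Here $t$ is a multiple of the constant $\ell$ of Lemma 7, and $m$ is a multiple of $t$.

For an interval $I$ of heights, let $\mathcal B(I,r)$ be the event that $\gamma$ has rivals on $I$, in the sense that
$$\mu\{\pi:\pi\text{ meets }\gamma\text{ at no more than }r\text{ heights in }I\}\ge e^{-r}.$$
This event increases with $r$. Put $q=Q\{\mathcal B([\tau,\tau+t],R)\}$.

**Proposition 6.** *Under (2.4), $q\ge1/(8t)$ for large $\beta$.*

*Proof.* Put $s=\tau+t$, $I^-=[\tau,s]$ and $I^+=[s+k,s+k+t]$. Let $X^i$ be obtained from $X$ by translating everything above height $s$ by $2ie_1$. Each $X^i$ has the law of $X$. Write $\mu^i$ and $Z^i$ for its polymer measure and partition function.

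We couple paths $\gamma^i$ with laws $\mu^i$, starting from $\gamma^0=\gamma$. Given $\gamma^i$, draw $\pi$ independently from $\mu^{i+1}$. Call the move *successful* if $\pi$ meets $\gamma^i$ in $I^-$ and meets $\gamma^i+2e_1$ in $I^+$.

In case of success, let $a$ be the last meeting height in $I^-$ and $b$ the first one in $I^+$. Exchange the parts of the two paths below $a$. Also exchange their parts above $b$, after translation by $\pm2e_1$. In case of failure, do nothing. This operation is an involution which preserves $\mu^i\otimes\mu^{i+1}$. So the new second path, which we call $\gamma^{i+1}$, has the law $\mu^{i+1}$.

A successful move adds $2e_1$ to the displacement over $[\tau,\tau+2t+k]$. Since that displacement has norm at most $2t+k$, the first $2t+k+1$ moves cannot all succeed. All moves have the same probability of failure, which must therefore be at least $1/(3t)$.

We now bound this probability from above. Call a path *slack* if $\|\pi_{s+k}-\pi_s\|<k$. By parity, a slack path can be rerouted between the heights $s$ and $s+k$ so that its later part is translated by $2e_1$, or by $-2e_1$. This gives maps between $X^0$ and $X^1$, in both directions, which change weights by at most $k$ and are at most $(2d)^k$-to-one.

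By Lemma 5 and Markov's inequality, outside an event of probability $C\varepsilon$ the path $\pi$ is slack and $\mu^0\{\text{slack}\}\ge1/2$. The latter gives $Z^1\ge e^{-C\beta k}Z^0$. Suppose in addition that neither $\mathcal B(I^-,R)$ nor $\mathcal B(I^+,R)$ occurs. A slack $\pi$ which causes failure is mapped to a path which misses $\gamma$ on $I^-$ or on $I^+$. All such $\pi$ together therefore have $\mu^1$-probability at most $e^{C\beta k-R}$, which is negligible. Thus
$$\frac1{3t}\le2q+C\varepsilon,$$
and the proposition follows because $t\varepsilon\to0$. ∎

## 4. Construction of switches

We need two patterns of closed vertices which give the same passage times but different numbers of geodesics. A straight path cannot dodge anything, so the two patterns must have equal sums along all lines parallel to a step. Such pairs are the switching components of discrete tomography; see [GG].

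Call $u'$ a *side step* for the step $u^*$ if $u'\ne u^*$ and, when $d\ge2$, the two steps use different coordinate axes. In that case every path with displacement $ju^*+u'$ consists of $j$ steps $u^*$ and one step $u'$.

**Lemma 7.** *There are integers $\ell,\rho\ge2$, depending on $d$ only, with the following property. For each step $u^*$ there are sets of displacements $A_0$ and $A_1$, of equal size and with heights in $\{0\}\cup[3,\ell-2]$, for which (a)–(c) hold. Here $|x|=-1$, the vector $y-x$ is a displacement of height $\ell$, and $n_i$ is the number of paths from $x$ to $y$ which avoid $A_i$.*

*(a) If $y-x$ is a multiple of a step, the unique path from $x$ to $y$ contains equally many points of $A_0$ and $A_1$.*

*(b) Otherwise $n_0,n_1\ge1$ and $n_1\le\rho n_0$. If also $x\ne-u^*$, then $n_1\le\rho n_0/2$.*

*(c) If $x=-u^*$ and $y-x=(\ell-1)u^*+u'$ for a side step $u'$, then $n_1=\rho n_0$.*

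*Proof.* List the steps as $u_1,\dots,u_{2d}=u^*$. For a large integer $b$ put
$$m_i=3^ib,\qquad\ell=2m_{2d},\qquad\rho=m_{2d}+1 .$$
The *holes* are the points $\sum_{i\in S}m_iu_i$ with $S\subset\{1,\dots,2d\}$. Let $A_0$ consist of those with $|S|$ even, and $A_1$ of those with $|S|$ odd. The holes are distinct and lie in $b\mathbb Z^{d+1}$. Apart from $\mathbf 0\in A_0$, their heights lie in $[3b,3\ell/4]$. Pairing $S$ with $S\triangle\{i\}$ proves (a).

For (b) and (c) we fix the multiset of steps and put it in uniformly random order. It is enough to prove the assertions for each multiset separately. Let $u=(e,1)$ be a most frequent step, and let $j\ge1$ be the number of other steps.

*Case 1: $j>j_0$.* With probability at least $j/\ell$, the first step does not lead to $\mathbf 0$. Condition on the first step, and give a step $(e',1)$ the score $1-e\cdot e'\in\{0,1,2\}$. A hole at height $n\in[3b,3\ell/4]$ can be hit only if the total score of the next $n$ steps takes one prescribed value.

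This total is the sum of a sample without replacement. Its variance is at least $cj$, with $c$ independent of $b$. Such a sum is asymptotically normal when its terms are bounded and its variance tends to infinity [H]. We can therefore fix $j_0\ge8$, independent of $b$, so that each such hole is hit with conditional probability at most $2^{-2d-1}$.

The path then avoids all holes with probability at least $j/(2\ell)$. So both counts are positive, and their ratio is at most $2\ell/j_0\le\rho/2$.

*Case 2: $j\le j_0$.* Let $\Gamma$ be the line through $x$ in the direction $u$. The path leaves $\Gamma$ at its first step other than $u$, say the $T$th one, and never returns. All orderings stay on lines parallel to $\Gamma$ and within distance $2j_0$ of it. For $b>4j_0$, at most one of these lines contains a hole. There are three possibilities.

If $\Gamma$ contains no hole, the path avoids all holes when $T>4\ell/5$. If $\Gamma$ contains a hole but not $\mathbf 0$, the path avoids all holes when $T\le b$. Both events have probability bounded below independently of $b$. In these two situations the counts are positive, and their ratio is at most $\rho/2$ for large $b$.

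Finally, suppose $\mathbf 0\in\Gamma$, so that $x=-u$, with $u=u_i$ say. Since $u_i$ spans an extreme ray of the cone of displacements, the only holes on $\Gamma$ are $\mathbf 0\in A_0$ and $m_iu_i\in A_1$. The path avoids $A_0$ exactly when $T=1$. It avoids $A_1$ exactly when $T\le m_i+1$.

The probabilities $P\{T=n\}$ are nonincreasing in $n$, and they are constant when $j=1$. Thus the ratio is at most $m_i+1$, with equality when $j=1$. For $i=2d$ this number is $\rho$, and for $i<2d$ it is at most $\rho/2$. ∎

Starting from height $\tau$, cut the lattice into *slabs* of height $\ell$. Assign the $2d$ steps to the slabs in cyclic order, as their *types*. Let $x$ be a vertex at the bottom of a slab of type $u^*$. Its *box* is
$$\{v:\ |x|<|v|<|x|+\ell,\ \|v-x\|\le4\ell+1\}.$$
We say that there is a *switch with entrance $x$ in state $i\in\{0,1\}$* if the closed vertices of the box are exactly those with $\|v-x\|=4\ell+1$ and those of $x+u^*+A_i$. A path *uses* the switch if it crosses the slab from $x$ to $x+(\ell-1)u^*+u'$ for some side step $u'$.

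Two different switches in one slab have entrances with $\|x-x'\|>8\ell$. Otherwise some $v$ at height $|x|+2$ would have $\|v-x\|=4\ell+1$ and $\|v-x'\|\le4\ell$, and this $v$ would be both closed and open. So changing the state of a switch neither creates nor destroys another switch.

Such a change also preserves probability, because $|A_0|=|A_1|$. Let $\mathcal G$ be the $\sigma$-field generated by $\tau$ and by the environment in which all switches in $[\tau,\tau+m]$ have been reset to state $0$. Then
$$\text{given }\mathcal G,\text{ the states of these switches are independent fair bits.} \tag{4.1}$$

Consider one switch, with entrance $x$. For $v$ at the bottom of its slab and $w$ at the top, let $Z^{(i)}(v,w)$ be the sum of $e^{\beta W}$ over the paths from $v$ to $w$ when the switch is in state $i$. If $\|v-x\|>2\ell$, these paths cannot reach a hole. Otherwise they stay away from the closed side wall of the box, and Lemma 7 applies. With $\rho'=\rho(1+Ce^{-\beta})$ it yields the following facts.

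**(S1)** $L(v,w)$ does not depend on the state.

**(S2)** $Z^{(1)}(v,w)\le\rho'Z^{(0)}(v,w)$. If $v\ne x$, then $Z^{(1)}(v,w)\le\frac12\rho'Z^{(0)}(v,w)$.

**(S3)** If the paths from $v$ to $w$ use the switch, then there are exactly $\rho$ times as many geodesics from $v$ to $w$ in state $1$ as in state $0$.

## 5. Behavior of the polymer at low temperature

**Proposition 8.** *Under (2.4), $q\le C\beta^{-\eta}/t$.*

*Proof.* Cut the window $[\tau,\tau+m]$ into $m/t$ intervals $I$ of length $t$. For vertices $x$ and $y$ at the heights $\tau$ and $\tau+m$, call a switch *pivotal* for $(x,y)$ if every geodesic from $x$ to $y$ uses it. Each slab contains at most one pivotal switch. By (S1), the possible positions of these geodesics at the slab boundaries do not depend on the states. Hence the set of pivotal switches is $\mathcal G$-measurable.

The proof has four steps. The first three show that a rival can be made to coexist with many pivotal switches. The last one shows that such coexistence is rare. Local modifications of the kind used in Steps 2 and 3 go back to [BK] and [DKNPS].

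**Step 1.** We find places where a switch can be installed. Fix $I$. A *cell* is a union $[a,b]$ of $2d$ consecutive slabs, so that its length is $\ell'=2d\ell$. A *turn* of a path is a height at which two successive steps differ. For a constant $r$ to be chosen, call a cell *usable* if

- $[a-2r,b+2r]\subset I$ and $\gamma$ turns in $(a,b)$;
- $\gamma$ has more than $\ell'$ closed vertices in each of the two *flanks* $(a-2r,a]$ and $(b,b+2r]$.

We claim that, for some $c_1>0$,
$$Q\{I\text{ has fewer than }c_1t\text{ usable cells}\}\le C\varepsilon. \tag{5.1}$$

By Lemma 5 we may assume that the displacement $z$ of $\gamma$ over $I$ has $\|z\|\le(1-\delta)t$. Some path to $z$ then contains at least $\delta t/2$ disjoint pairs of successive steps $(e_1,1),(-e_1,1)$. Choosing the better order in each pair shows that $G(z)\ge(p+2c)t$ for some $c>0$. By (2.6), $\gamma$ has weight at least $(p+c)t$ on $I$.

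As in the proof of Proposition 5 of [KS], a union bound gives $c_2>0$ with the following property. With exponentially high probability, no path of length $t$ from $\mathbf 0$ with fewer than $c_2t$ turns has so large a weight. By Lemma 4 we may thus assume that $\gamma$ has at least $c_2t$ turns in $I$. Then at least $c_2t/\ell'$ cells contain a turn in their interior.

Next cut $I$ into pieces of length $r$, ignoring a remainder. Call a piece *poor* for a path if the path has at most $\ell'$ closed vertices there. By (1.1) and (2.1), for large $r$ a poor piece starts at a given vertex with probability at most $e^{-cr}$. The probability that some path from a given vertex has more than $\zeta t/r$ poor pieces is therefore at most
$$[2(2r+1)^d]^{t/r}e^{-c\zeta t}.$$
Take $\zeta=c_2/(8\ell')$, and fix $r$ so large that this is exponentially small in $t$. Lemma 4 applies again. Each flank contains a whole piece, and each piece lies in a flank of at most $4r$ cells. So the poor pieces of $\gamma$ spoil at most $c_2t/(2\ell')$ cells, and (5.1) follows.

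**Step 2.** We install a switch in a usable cell $[a,b]$. Some step $u^*$ occurs at least $\ell$ times in $\gamma[a,b]$, and some other step occurs as well. If that other step is not a side step, it is opposite to $u^*$ in space and $d\ge2$. In that case we replace it and one $u^*$ by two opposite steps along another axis.

We now reorder the steps in the cell so that the slab of type $u^*$ is crossed by a side step followed by $\ell-1$ steps $u^*$. Call the resulting path $\tilde\gamma$. It agrees with $\gamma$ outside $(a,b)$. Define $\tilde X$ by three successive operations:

1. Close all $v$ with $a\le|v|\le b$ and $\|v-\gamma_a\|\le4r+10\ell'$.
2. Put a switch in state $1$ at the vertex where $\tilde\gamma$ enters the slab of type $u^*$.
3. Open all vertices of $\tilde\gamma$ with heights in $(a-2r,b+2r]$.

The last operation does not disturb the switch, since $\tilde\gamma$ avoids its holes. Write $\tilde W$, $\tilde Z$ and $\tilde\mu$ for the quantities belonging to $\tilde X$. Let $g=\tilde W(\tilde\gamma)-W(\gamma)$. This is the number of closed vertices which $\gamma$ had in the cell and its flanks.

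Let $\pi$ be any path. If $\pi$ misses $\gamma$ in one flank, it forgoes a gain of more than $\ell'$ there and gains at most $\ell'$ in the cell. Hence
$$\tilde W(\pi)<W(\pi)+g. \tag{5.2}$$
Otherwise $\pi$ meets $\gamma$ at heights $a'$ and $b'$ in the two flanks. Let $\pi'$ be the path obtained from $\pi$ by following $\gamma$ between $a'$ and $b'$. Since $\tilde\gamma$ is entirely open there,
$$\tilde W(\pi)\le W(\pi')+g. \tag{5.3}$$
Equality in (5.3) requires $\pi[a',b']$ to be open in $\tilde X$. Operation 1 then forces $\pi$ to use the new switch.

These inequalities have three consequences.

(i) The map $\pi\mapsto\pi'$ is boundedly many-to-one, so $\tilde Z\le Ce^{\beta g}Z$. Therefore $\tilde\mu(\tilde\gamma)\ge\mu(\gamma)/C$, with $C$ independent of $\beta$.

(ii) Suppose $\gamma$ is a geodesic on the window. Apply (5.2) and (5.3) to the paths from $\gamma_\tau$ to $\gamma_{\tau+m}$. They show that $\tilde\gamma$ is a geodesic on the window for $\tilde X$, and that the new switch is pivotal.

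(iii) Only boundedly many heights were changed, so $\tilde\mu\ge e^{-C\beta}\mu$. Hence there is a $C_1$ such that, if $(X,\gamma)$ is in $\mathcal B(I,R')$, then $(\tilde X,\tilde\gamma)$ is in $\mathcal B(I,R'+C_1\beta)$. Also, at most $C_1$ usable cells are lost.

**Step 3.** We count the modifications. Let $J=\lceil\log^2\beta\rceil$. For $0\le j\le J$, let $\mathcal E_j$ be the event that

- $\gamma$ is a geodesic on the window,
- $\mathcal B(I,R+jC_1\beta)$ occurs, and
- $I$ has at least $c_1t-jC_1$ usable cells.

Let $Y_I(x,y)\le t$ be the number of switches in $I$ which are pivotal for $(x,y)$ and in state $1$. Put $Y=Y_I(\gamma_\tau,\gamma_{\tau+m})$.

Fix $\tau$, and restrict $X$ to a finite set containing all relevant vertices, so that the pairs $(X,\gamma)$ are atoms. Step 2 maps each pair in $\mathcal E_j$ into $\mathcal E_{j+1}$ in at least $c_1t/2$ ways. By (i), the probability of each image is at least a constant times that of the original pair. By (ii), each image arises in at most $CY$ ways, because the new switch locates the modification. Thus
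$$Q(\mathcal E_j)\le C_2t^{-1}E_Q[Y;\mathcal E_{j+1}]. \tag{5.4}$$

Put $c_3=1/(2C_2)$. Let $\mathcal F_I(x,y)$ be the event, depending on $X$ only, that $Y_I(x,y)\ge c_3t$ and
$$\mu\{\pi\text{ visits at most }2R\text{ entrances of switches in }I\text{ pivotal for }(x,y)\}\ge e^{-2R}. \tag{5.5}$$
Let $\mathcal F_I$ be the event that $\gamma$ is a geodesic on the window and $\mathcal F_I(\gamma_\tau,\gamma_{\tau+m})$ occurs.

A geodesic visits all pivotal entrances, and $JC_1\beta\le R$. Therefore $\mathcal E_{j+1}\cap\{Y\ge c_3t\}\subset\mathcal F_I$, and (5.4) gives
$$Q(\mathcal E_j)\le\tfrac12Q(\mathcal E_{j+1})+C_2Q(\mathcal F_I).$$
We iterate this inequality and note that $2^{-J}$ is negligible. With (2.5) and (5.1) we obtain, for every $I$,
$$q\le2C_2Q(\mathcal F_I)+Cm\varepsilon. \tag{5.6}$$

**Step 4.** On $\mathcal F_I$ the polymer favors endpoints whose pivotal switches are in state $1$. There are only polynomially many choices for the endpoints, and we show that this limits the bias. Fix $\tau$, write $\xi=(\xi_e)$ for the states of the switches, and put
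$$\psi_{xy}=\mu\{\pi_\tau=x,\ \pi_{\tau+m}=y,\ \pi[\tau,\tau+m]\text{ is a geodesic}\}.$$
Given $\mathcal G$, this is a function of $\xi$.

For given $x$, $y$ and $I$, obtain $\xi^-$ from $\xi$ by resetting each pivotal switch in $I$ to $0$, independently with probability $t^{-1/2}$. Suppose that $n$ switches actually change their state. By (S3), the numerator of $\psi_{xy}$ is multiplied by exactly $\rho^{-n}$. By (S2), the denominator $Z$ is multiplied by at least $(\rho')^{-n}$. So in all cases
$$\psi_{xy}(\xi^-)\le(1+Cte^{-\beta})\,\psi_{xy}(\xi).$$

On $\mathcal F_I(x,y)$ we can say more. Keep only the paths counted in (5.5), and apply the second half of (S2) at the entrances which they miss. This gives
$$Z(\xi^-)\ge e^{-2R}\,2^{\,n-2R}(\rho')^{-n}Z(\xi).$$
With conditional probability at least $1/2$ we have $n\ge c_3\sqrt t/2$, and $\sqrt t/R\to\infty$ by (3.1). In that case $\psi_{xy}(\xi^-)\le\psi_{xy}(\xi)/2$.

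By (4.1), given $\mathcal G$, the law of $\xi^-$ has the following density with respect to the law of $\xi$:
$$\Lambda_I(x,y)=\prod_{e\text{ in }I,\ e\text{ pivotal for }(x,y)}\big(1+t^{-1/2}(1-2\xi_e)\big).$$
We have therefore proved that
$$E\big[\psi_{xy}(1-\Lambda_I(x,y))\big]\ge\tfrac14E[\psi_{xy};\mathcal F_I(x,y)]-Cte^{-\beta}E\psi_{xy}.$$
Put $U(x,y)=\sum_I(1-\Lambda_I(x,y))$. Summation over $x$, $y$ and $I$, followed by averaging over $\tau$, gives
$$\tfrac14\sum_IQ(\mathcal F_I)\le E_Q\big[U(\gamma_\tau,\gamma_{\tau+m})^+\big]+Cme^{-\beta}. \tag{5.7}$$

For fixed $x$ and $y$, the $m/t$ terms of $U(x,y)$ are independent and centered given $\mathcal G$. Their moments are bounded, because
$$E[\Lambda_I^j\mid\mathcal G]\le\cosh(jt^{-1/2})^t\le e^{j^2/2}.$$
The Marcinkiewicz–Zygmund inequality gives $E|U(x,y)|^j\le C(j)(m/t)^{j/2}$ for every $j\ge2$. At most $(2m+1)^d$ vertices $y$ can be reached from $x$. So for fixed $x$ the event $\{\max_yU(x,y)>\beta^\eta\sqrt{m/t}\}$ has negligible probability. By Lemma 4 the same holds under $Q$ for $x=\gamma_\tau$.

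Since always $U\le m/t$, the right side of (5.7) is at most $2\beta^\eta\sqrt{m/t}$. Averaging (5.6) over $I$ now yields
$$q\le C\beta^\eta\sqrt{t/m}+Cm\varepsilon .$$
By (3.1) and $\varepsilon=\beta^{-8-21\eta}$, both terms are $O(\beta^{-\eta}/t)$. ∎

*Proof of Theorem 1.* Propositions 6 and 8 contradict each other for large $\beta$. So (2.4) fails at all large points of differentiability of $f$. By convexity, (1.3) holds for both one-sided derivatives at all large $\beta$.

For $\alpha$ close to $M$, define $\beta$ by $\alpha=M-\beta^{-K}$. By (1.3), the function $b\mapsto f(b)-b\alpha$ is nonincreasing on $(-\infty,\beta]$. Hence (1.2) gives, for $\alpha<\alpha'<M$,
$$\log\lambda(\alpha)=\inf_{b\ge\beta}[f(b)-b\alpha]\ge\log\lambda(\alpha')+\beta(\alpha'-\alpha).$$
Let $\alpha'\uparrow M$ to obtain the second inequality in (1.4). The first one holds because $\lambda\ge1$ below $M$. ∎

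*Proof of the Corollary.* We first show that, uniformly in $\beta\ge1$,
$$0\le nf(\beta)-E\log Z_n(\beta)\le C\beta\sqrt{n\log n}. \tag{5.8}$$
The left inequality follows from superadditivity. For the right one we use the fractional moment bound of [CV]. For $0<\theta\le1$, decomposing according to the positions at the multiples of $n$ gives $EZ_{jn}^\theta\le[(2n+1)^dEZ_n^\theta]^j$. Together with the bounded differences inequality this yields
$$nf(\beta)\le E\log Z_n(\beta)+\frac{\theta\beta^2n}8+\frac{d\log(2n+1)}\theta .$$
The choice $\theta=\beta^{-1}\sqrt{(\log n)/n}$ proves (5.8). Dividing (5.8) by $\beta$ and letting $\beta\to\infty$ also gives $|EL_n-Mn|\le C\sqrt{n\log n}$.

Now take $\beta=n^\kappa$, and choose $K>8$ with $\kappa K<1/2$. We have
$$\mu_{n,\beta}\{W=L_n\}\le\frac{Z_n(2\beta)\,e^{-\beta L_n}}{Z_n(\beta)}.$$
By (5.8), bounded differences and the Borel–Cantelli lemma, almost surely for all large $n$ the logarithm of the right side is at most
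$$-n\int_\beta^{2\beta}(M-f'(b))\,db+C\beta\sqrt{n\log n}\ \le\ -n\beta(2\beta)^{-K}+C\beta\sqrt{n\log n}.$$
This tends to $-\infty$ because $\kappa K<1/2$. ∎
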